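\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\TT}{\mathbb{T}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bM}{\mathbf{M}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\by}{\mathbf{y}}
\newcommand{\Lg}{\mathfrak{g}}\newcommand{\Lu}{\mathfrak{u}}\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\Lp}{\mathfrak{p}}\newcommand{\Li}{\mathfrak{i}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cV}{\mathcal{V}}
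\newcommand{\eps}{\varepsilon}\newcommand{\sm}{\smallsetminus}
\newcommand{\SL}{\operatorname{SL}}\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Nondense orbits and smooth submanifolds]{Nondense orbits and smooth submanifolds\\ of arithmetic homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an affine map of $X=G/\Gamma$ and $Z\subset X$ a submanifold. An, Guan and Kleinbock proved that the points whose orbit closures miss $Z$ form a hyperplane absolute winning set if $Z$ is transversal to the directions of fastest expansion. For arithmetic $X$ and $C^\infty$ submanifolds we show that transversality to the whole expanding horospherical subgroup suffices, under a condition on Jordan blocks which is vacuous for reductive $G$. For ergodic endomorphisms of nilmanifolds, and for partially hyperbolic translations of $\SL_N(\RR)/\SL_N(\ZZ)$, positive codimension suffices. There is an analogue for flows. The theorem fails for $C^k$ curves in $\TT^2$, for every finite $k$, and for an analytic hypersurface in a non-arithmetic space of finite volume.
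\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orbits avoiding a submanifold}
Let $G$ be a Lie group with Lie algebra $\Lg$, let $\Gamma$ be a discrete subgroup, and put $X=G/\Gamma$. An \textsl{affine map} of $X$ has the form $f(h\Gamma)=g\sigma(h)\Gamma$, where $g\in G$ and $\sigma$ is an automorphism of $G$ with $\sigma(\Gamma)\subset\Gamma$. For $Z\subset X$ write
$$E(f,Z):=\big\{x\in X:\overline{\{f^nx:n\ge0\}}\cap Z=\varnothing\big\}.$$
For a one-parameter subgroup $F=\{g_t\}$, define $E(F^+,Z)$ in the same way using $\{g_tx:t\ge0\}$. In ergodic situations these sets are null, and one asks whether they are large in some other sense.

Put $d\sigma_f=\Ad g\circ d\sigma$. The generalized eigenspaces of $d\sigma_f$ with eigenvalues of modulus $>1$ define the \textsl{expanding horospherical subgroup} $G_f$. It contains the abelian subgroup $G_f^{\max}$ of directions of fastest growth (see \S\ref{S:fast}). A submanifold $Z$ is \textsl{$H$-transversal}, for a subgroup $H$, if $T_z(Hz)\not\subset T_zZ$ for all $z\in Z$.

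Kleinbock \cite{Kl} showed that $E(f,Z)$ has full Hausdorff dimension when $f$ is a translation and $Z$ is compact and $G_f$-transversal. A much stronger property is to be \textsl{hyperplane absolute winning} (HAW). It is stable under countable intersections and $C^1$ diffeomorphisms \cite{BFKRW,KW}. An, Guan and Kleinbock obtained it under a stronger hypothesis.

\begin{theorem}[{\cite[Theorem A1]{AGK}}]\label{T:AGK}
If $Z$ is a $G_f^{\max}$-transversal $C^1$ submanifold of $X$, then $E(f,Z)$ is HAW.
\end{theorem}

The two hypotheses are far apart. For a regular positive diagonal element of $\SL_N(\RR)$, the group $G_f$ has dimension $N(N-1)/2$ while $G_f^{\max}$ has dimension one. It is suggested in \cite{AGK} that $G_f$-transversality may be insufficient, even for winning in Schmidt's sense. For bounded orbits, the difficulty caused by unequal expansion rates has since been overcome by Beresnevich, Nesharim and Yang \cite{BNY} and by Wu \cite{Wu1,Wu2}. For submanifolds we show that the answer depends both on the smoothness of $Z$ and on the arithmetic of $\Gamma$.

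\subsection{Smooth submanifolds of arithmetic quotients}
We call $(X,f)$ an \textsl{arithmetic system} if
\begin{itemize}
\item $G=\bG(\RR)^\circ$ for a connected $\QQ$-group $\bG\subset\SL_N$ without nontrivial $\QQ$-characters;
\item $\Gamma\subset\bG(\QQ)$ is commensurable with $G\cap\SL_N(\ZZ)$;
\item $\sigma$ is conjugation by a matrix $q\in\GL_N(\QQ)$.
\end{itemize}
This covers all translations of such quotients, and all affine maps of tori and compact nilmanifolds (see \S\ref{S:factor}). Let $\bP$ be the smallest normal $\QQ$-subgroup of $\bG$ containing $G_f$, let $P=\bP(\RR)^\circ$, and let $\Lp$ be its Lie algebra. We assume that at least one of the following holds:
\begin{itemize}
\item[(J1)] $\Lg$ is reductive, for example semisimple or abelian;
\item[(J2)] $d\sigma_f$ has no nontrivial Jordan block with eigenvalue of modulus $>1$;
\item[(J3)] $g=1$ and $P=G$.
\end{itemize}

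\begin{mainthm}{A1}\label{A1}
Let $(X,f)$ be an arithmetic system satisfying one of {\rm (J1)--(J3)}. Then $E(f,Z)$ is HAW for every $P$-transversal $C^\infty$ submanifold $Z\subset X$, and in particular for every $G_f$-transversal one.
\end{mainthm}

In the version for flows, unlike in \cite[Theorem A2]{AGK}, the submanifold may be tangent to the flow.

\begin{mainthm}{A2}\label{A2}
Let $F=\{g_t\}$ be a one-parameter subgroup of $G$ such that $(X,g_1)$ is an arithmetic system satisfying {\rm (J1)} or {\rm (J2)}. Let $Z$ be a $C^\infty$ submanifold with $T_z(Pz)\not\subset T_zZ+T_z(Fz)$ for all $z\in Z$. Then $E(F^+,Z)$ is HAW.
\end{mainthm}

When $P=G$ the expanding directions disappear from the hypotheses.

\begin{corollary}\label{C:iff}
Suppose that $P=G$ and that the map in Theorem \ref{A1}, or the flow in Theorem \ref{A2}, is ergodic. Let $Z$ be any nonempty $C^\infty$ submanifold.
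\begin{itemize}
\item[(1)] $E(f,Z)$ is HAW if and only if $\dim Z<\dim X$.
\item[(2)] $E(F^+,Z)$ is HAW if and only if $T_zZ+T_z(Fz)\ne T_zX$ for all $z\in Z$. In particular, it is HAW if $Z$ has codimension at least two.
\end{itemize}
\end{corollary}

The conditions are necessary because otherwise $Z$, respectively $\bigcup_{t\le0}g_tZ$, has interior, and the exceptional set is nowhere dense. The corollary applies to all translations and flows on $\SL_N(\RR)/\SL_N(\ZZ)$ with $G_f\neq\{1\}$. It also applies to all ergodic endomorphisms of tori and nilmanifolds: if $P\ne G$, then by Kronecker's theorem the maximal torus factor of $G/P\Gamma$ has a root of unity as an eigenvalue.

\subsection{Sharpness}
Neither smoothness nor arithmeticity can be dropped from Theorem \ref{A1}. In particular, in the generality of Theorem \ref{T:AGK} one cannot replace $G_f^{\max}$ by $G_f$.

\begin{mainthm}{B1}\label{B1}
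Let $f(x,y)=(4x,2y)$ on $\TT^2$. For every finite $k$ there is a closed $C^k$ curve $Z$, automatically $G_f$-transversal, such that $E(f,Z)$ is not winning in Schmidt's sense, and hence not HAW.
\end{mainthm}

\begin{mainthm}{B2}\label{B2}
There are a lattice $\Gamma$ in $G=\SL_2(\RR)\times\RR^2$, an affine map $f$ of $G/\Gamma$ with $d\sigma_f$ diagonalizable, and a real analytic $G_f$-transversal hypersurface $Z$ such that $E(f,Z)$ is not HAW.
\end{mainthm}

We do not know whether Theorem \ref{A1} holds for arithmetic systems satisfying none of (J1)--(J3). These conditions enter only through Lemma \ref{L:ideal}.

\subsection{Organization of the paper}
In \S\ref{S:main} we state a quantitative result, Theorem \ref{T:main}, and deduce Theorems \ref{A1} and \ref{A2}. As in \cite{BNY}, the game is replaced by a problem on a Cantor set. Section \ref{S:alg} constructs the factor used for induction on $\dim G$. In \S\ref{S:lin} we discard the points at which the fastest directions are very close to a rational subspace. This uses the nondivergence method of \cite{KM,KLW} and a recursion in the spirit of \cite{BNY,Wu1}. The discarded sets resemble those in \cite{LMMS}.

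The passage to smooth submanifolds occupies \S\S\ref{S:esc}--\ref{S:proof}. The determinant method of Bombieri and Pila \cite{BP} shows that the elements of $\Gamma$ responsible for returns to $Z$ lie on few algebraic hypersurfaces of large degree. An escape argument, modelled on \cite{EMO,LP}, bounds the contribution of each hypersurface with an exponent \emph{independent of the degree}. Theorems \ref{B1} and \ref{B2} are proved in \S\ref{S:ex}.

\section{A quantitative form of the main theorems}\label{S:main}

Until \S\ref{S:ex}, the system $(X,f)$ is as in Theorem \ref{A1}. After a rational change of basis, $\Gamma\subset\SL_N(\ZZ)$. Implied constants may depend on the fixed data (system, Cantor set, compact sets, representations, families of functions). They do not depend on the time $n$, on cylinders, or on the parameters $\eps,\delta,Q,R,T$.

\subsection{HAW sets and Cantor sets}
A nonempty closed set $K_0\subset\RR^D$ is \textsl{hyperplane diffuse} if there is $c>0$ such that, for all $x\in K_0$ and all $r$ below a fixed threshold, $K_0\cap B(x,r)$ is not contained in the $cr$-neighborhood of a hyperplane. Besides the stability properties mentioned above, we need only the following criterion \cite[\S2]{BNY}:
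\begin{quote}
\emph{A Borel subset of $\RR^D$ is HAW if and only if it meets every hyperplane diffuse set.}
\end{quote}
On a manifold, HAW is defined in charts \cite{KW}. Adding the complement of the chart to the target, we see that it suffices to test diffuse sets contained in a chart.

Let $K_0$ be diffuse. Choosing points one at a time, each far from a hyperplane through the previous ones, we find in every small ball $B(x,r/2)$ centered in $K_0$ a set of $D+1$ points of $K_0$ spanning a simplex of volume $\gg r^D$. For a small fixed $\beta$, the balls of radius $\beta r$ about these points are disjoint and lie in $B(x,r)$, and one point from each still spans such a simplex. Iterating from a small closed ball $B$ gives a Cantor set $K\subset K_0\cap B$.

A \textsl{cylinder of level $k$} is a set $C=K\cap B_C$, where $B_C$ is a ball of the $k$th generation. Thus
\begin{equation}\label{E:simplex}
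\text{each cylinder of level $k$ contains the vertices of a simplex of volume $\gg\beta^{kD}$.}
\end{equation}
Let $\mu$ give mass $(D+1)^{-k}$ to each cylinder of level $k$. The next lemma is a form of the $(C,\alpha)$-good property of \cite{KLW}.

\begin{lemma}\label{L:good}
Let $\mathcal F$ be a finite-dimensional space of real analytic maps from a neighborhood of $B$ to a Euclidean space. There is $\alpha\in(0,1)$ such that for all $\psi\in\mathcal F$, all cylinders $C'\subset C$ of levels $k+1$ and $k$, and all $\delta>0$,
\begin{gather}
\sup_{B_C}\|\psi\|+\beta^k\sup_{B_C}\|d\psi\|\ll\sup_{C'}\|\psi\|,\label{E:markov}\\
\mu\big\{x\in C:\|\psi(x)\|<\delta\sup\nolimits_C\|\psi\|\big\}\ll\delta^\alpha\mu(C).\label{E:good}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{E:simplex}, if a $C^1$ map vanishes on a cylinder then so does its differential. Hence a nonzero analytic map cannot vanish on a cylinder. Equivalence of norms now gives \eqref{E:markov} for bounded $k$.

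By compactness there is $j$ such that the $j$-jet at any point of $B$ controls the norm of $\psi\in\mathcal F$ uniformly. So, after rescaling $B_C$ to the unit ball and normalizing, $\psi$ is $O(\beta^k)$-close in $C^1$ to a polynomial of degree $\le j$ and norm one. If \eqref{E:markov} failed as $k\to\infty$, a nonzero polynomial would vanish on a Hausdorff limit of rescaled cylinders. Such a limit has simplices as in \eqref{E:simplex} near every point and at every scale, so this is impossible.

By \eqref{E:markov} there are $l$ and $c\in(0,1)$ with the following property. On each subcylinder of $C$ of level $k+l$ the supremum of $\|\psi\|$ is at least $c\sup_C\|\psi\|$, and on one of them so is the infimum. By iteration, $\{\|\psi\|<c^i\sup_C\|\psi\|\}$ has relative measure at most $(1-(D+1)^{-l})^i$ in $C$.
\end{proof}

\subsection{The cost of a target}
Fix a real analytic submersion $h_0$ from a neighborhood of $B$ to $G$. Put $a=gq$ and
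$$h_n(x)=a^nh_0(x)q^{-n}\in G,\qquad\text{so that}\quad h_n(x)\Gamma=f^n(h_0(x)\Gamma).$$
A \textsl{visit to $S\subset G$ at time $n$} is a pair $(x,\gamma)\in K\times\Gamma$ with $h_n(x)\gamma\in S$. Let $\cE_n(S)$ be the set of $x$ occurring in such visits.

For $0\le k<l$, a subset of $K$ \textsl{has type $(k,l,p)$} if it is a union of cylinders of level $l$ and has relative measure at most $p$ in every cylinder of level $k$. For $0<\eta\le1$ define the \textsl{cost}
$$c_\eta(S)=\inf\ \sup_{l}\sum_{i:\,l_i=l}p_i\beta^{-\eta(l_i-k_i)}.$$
The infimum is over all $n_0$ and all countable covers of $\bigcup_{n\ge n_0}\cE_n(S)$ by sets of types $(k_i,l_i,p_i)$. The cost is monotone and finitely subadditive in $S$, and nondecreasing in $\eta$. The following argument is standard; compare \cite{BV,PS}.

\begin{lemma}\label{L:survive}
If $c_\eta(S)<1-\beta^\eta$, then some $x\in K$ lies in only finitely many of the sets $\cE_n(S)$.
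\end{lemma}

\begin{proof}
Take a cover for which all the sums are less than $1-\beta^\eta$. Let $K_l$ be the complement in $K$ of its members with $l_i\le l$. We claim that $\mu(K_l)\ge\beta^\eta\mu(K_{l-1})$ for $l\geq1$. Assuming this for smaller indices,
$$\mu(K_{l-1}\sm K_l)\le\sum_{l_i=l}p_i\mu(K_{k_i})\le\sum_{l_i=l}p_i\beta^{-\eta(l-1-k_i)}\mu(K_{l-1})\le(1-\beta^\eta)\mu(K_{l-1}).$$
So the nested compact sets $K_l$ are nonempty.
\end{proof}

A family $\Phi$ of $C^\infty$ functions on a neighborhood of a compact set $\Omega\subset G$ is \textsl{bounded} if, for each $j$, the derivatives of order $\le j$ are bounded uniformly over $\Phi$. We regard $d\phi(z)$ as an element of $\Lg^*$ using right-invariant vector fields.

\begin{theorem}\label{T:main}
For every compact $\Omega$ and bounded family $\Phi$ there is $\eta>0$ such that, uniformly in $\phi\in\Phi$ and small $\eps>0$,
$$c_\eta\big(\{z\in\Omega:|\phi(z)|\le\eps,\ \|d\phi(z)|_\Lp\|\ge1\}\big)\ll\eps^\eta.$$
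\end{theorem}

\subsection{Proofs of Theorems \ref{A1} and \ref{A2} from Theorem \ref{T:main}}

\begin{corollary}\label{C:cover}
Let $Z'\subset G$ be compact and let $\Phi$ be a bounded family near $Z'$. Suppose that for every $\theta>0$ and all small $\eps$, the set $Z'$ is covered by at most $\eps^{-\theta}$ sets $\{|\phi|<\eps,\ \|d\phi|_\Lp\|>1\}$ with $\phi\in\Phi$. Then $E(f,Z'\Gamma/\Gamma)$ is HAW.
\end{corollary}

\begin{proof}
Let $h_0$ lift a chart of $X$, and build $K$ inside a given diffuse subset of the chart. By Theorem \ref{T:main}, $Z'$ has neighborhoods of cost $\ll\eps^{\eta-\theta}$. Taking $\theta<\eta$, Lemma \ref{L:survive} and the criterion show that the Borel set of points whose $\omega$-limit set misses $Z'\Gamma/\Gamma$ is HAW.

Now fix $n$. Only finitely many $\gamma$ occur in visits to $Z'$. On a cylinder of diameter $\asymp\sqrt\eps$ containing a visit to one of the covering sets, $\phi(h_n(\cdot)\gamma)$ is within $O_n(\eps)$ of an affine function with gradient $\gg_n1$. By \eqref{E:good} for affine functions, $\mu(\cE_n(Z'))\ll_n\eps^{\alpha/2-\theta}$, so this measure is zero. Thus $\{x:f^nx\notin Z'\Gamma/\Gamma\}$ is HAW. Intersecting these countably many sets proves the corollary.
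\end{proof}

\begin{proof}[Proof of Theorem \ref{A1}]
The manifold $Z$ is a countable union of images of compact sets, each contained in $\{\phi=0,\ \|d\phi|_\Lp\|>1\}$ for a single smooth $\phi$. Apply Corollary \ref{C:cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A2}]
The group $P$ and conditions (J1), (J2) are the same for all $g_\tau$ with $\tau>0$. For compact $Z_1\subset Z$ put $Z_1^\tau=\bigcup_{0\le t\le\tau}g_tZ_1$. Then $E(F^+,Z_1)\supset E(g_\tau,Z_1^\tau)$. So it suffices to cover $Z$ by countably many $Z_1$ for which the latter set is HAW for some $\tau$.

We may work locally, with $Z$ defined by independent equations $\phi_i=0$. Let $\partial$ be differentiation along the flow. Call $z\in Z$ \textsl{flat} if $\partial^j\phi_i(z)=0$ for all $i,j$.

If $z$ is not flat, take $\partial^j\phi_i(z)\ne0$ with $j$ minimal. If $j=1$, then $Z$ is $F$-transversal near $z$. If $j>1$, the flow is tangent to $Z$ at $z$, so $Z\cap\{\partial^{j-1}\phi_i=0\}$ is an $F$-transversal submanifold near $z$. Hence the non-flat points are covered by countably many compact pieces $Z_1$ of $F$-transversal submanifolds of $Z$. For small $\tau$, the set $Z_1^\tau$ lies in a $P$-transversal submanifold, and Theorem \ref{A1} applies.

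Near a flat point, choose a linear combination $\phi$ of the $\phi_i$ with $\|d\phi|_\Lp\|>2$, and flow box coordinates $(t,z')$. The functions $\phi_{t_*}(t,z')=\phi(t_*,z')$ form a bounded family. Since $\partial\phi$ vanishes at the flat point, they satisfy $\|d\phi_{t_*}|_\Lp\|>1$ on a small box. Let $Z_1$ be the set of flat points in a smaller closed box. For $(t,z')\in Z_1$ and every $k$ we have $\phi(t_*,z')=O_k(|t-t_*|^k)$. Thus $O_k(\eps^{-1/k})$ values of $t_*$ provide the cover of $Z_1^\tau$ required in Corollary \ref{C:cover}.
\end{proof}

\section{The fastest directions and their rational hull}\label{S:alg}

Put $A=d\sigma_f$ and let $\rho$ be its spectral radius. If $\rho\le1$, then $P$ is trivial and Theorem \ref{T:main} is vacuous. Assume $\rho>1$.

\subsection{Growth and cells}\label{S:fast}
Let $s$ be the largest size of a Jordan block of $A$ with eigenvalue of modulus $\rho$. The eigenvectors of these largest blocks span the complexification of $\Lu=\operatorname{Lie}(G_f^{\max})$. This is an abelian algebra \cite[\S2.2]{AGK}. It consists of nilpotent matrices, since it is contracted by $A^{-1}=\Ad a^{-1}$.

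The Jordan form gives $\|A^n\|\asymp n^{s-1}\rho^n$ and
$$\textstyle\binom n{s-1}^{-1}A^n=A^{n-s+1}\Pi+O(\rho^n/n),$$
where $\Pi$ is a fixed linear map of $\Lg$ onto $\Lu$. All integer powers of $A/\rho$ are uniformly bounded on $\Lu$. It follows that $\dist(A^n\by,\Lu)\ll\|A^n\|\|\by\|/n$ for $\by\in\Lg$. It also follows that for each unit vector $\bu\in\Lu$ there is $\by\in\Lg$ with
\begin{equation}\label{E:lift}
\|A^n\|\|\by\|\ll1,\quad\|A^n\by-\bu\|\ll1/n;\qquad\text{moreover}\quad\|A^n\|\|A^{-n}\bu\|\ll n^{s-1}.
\end{equation}

An \textsl{$(n,T)$-cell} is a cylinder of the least level $k\ge0$ with $\beta^k\|A^n\|\le T$. If $x,x'$ lie in one such cell and $T/\|A^n\|$ is small, then
\begin{equation}\label{E:local}
h_n(x')=\exp(A^n\by)h_n(x),\qquad\by=\log\big(h_0(x')h_0(x)^{-1}\big),\quad\|A^n\|\|\by\|\ll T.
\end{equation}
In particular, for fixed $T$ and $n\to\infty$, uniformly over cells,
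\begin{equation}\label{E:along}
h_n(x')h_n(x)^{-1}=\exp(\bu)+o(1)\quad\text{with }\bu\in\Lu,\ \|\bu\|\ll T.
\end{equation}

For $T\ge1/\beta$, call a set \textsl{$(n,T,p)$-rare} if it is a union of $(n,1/T)$-cells and has relative measure at most $p$ in every $(n,T)$-cell. It then has a type $(k,l,p)$ with $\beta^{k-l}\le T^2/\beta$. For given $T$ and $l$, only $O(1)$ values of $n$ are possible. Consequently, if for all large $n$ the set $\cE_n(S)$ is covered by $\cE_n(S')$ and by $(n,T_j,p_j)$-rare sets, with $T_j,p_j$ independent of $n$, then
\begin{equation}\label{E:rule}
c_\eta(S)\le c_\eta(S')+O\Big(\sum_jp_jT_j^{2\eta}\Big).
\end{equation}

\subsection{The rational hull}

\begin{lemma}\label{L:ideal}
The span $\Li$ of $\Ad(P)\Lu$ is an ideal of $\Lg$, and it is defined over $\overline\QQ$.
\end{lemma}

\begin{proof}
In case (J3), $A$ is rational, so $\Lu$ is defined over $\overline\QQ$. Since $P=G$, the claim follows.

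In case (J1), $\Lu$ is the sum of its intersections with $[\Lg,\Lg]$ and with the center. The second is defined over $\overline\QQ$, because $A$ is rational on the center. The first generates a sum of simple ideals, which is defined over $\overline\QQ$ and contained in $\Lp$. A subspace of this sum which is normalized by it is an ideal of $\Lg$. This proves the claim.

In case (J2), $\Lu$ is the sum of all generalized eigenspaces with eigenvalues of modulus $\rho$. It is therefore normalized by the sum $\Lg^{\ge}$ of those with modulus $\ge1$. On $\Lg/\Lp$ all eigenvalues have modulus $\le1$. The determinant there has modulus $\ge1$, since $\sigma$ maps a lattice of $G/P$ into itself. Hence $\Lg=\Lp+\Lg^\ge$. Both summands normalize $\Li$, so $\Li$ is an ideal.

Let $\bH$ be the identity component of the Zariski closure of $\langle\Ad G,d\sigma\rangle$. It is a $\QQ$-group preserving $\Li$ and containing a power of $A$. So $\Lu_\CC$ is a sum of weight spaces of a maximal torus of $\bH$. That torus is conjugate to one defined over $\overline\QQ$. Thus $\Li_\CC$ is generated, as an $\bH$-module, by a subspace defined over $\overline\QQ$.
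\end{proof}

Let $\Lm$ be the smallest rational subspace containing $\Li$. Its complexification is the sum of the Galois conjugates of $\Li_\CC$, so it is a $d\sigma$-invariant ideal spanned by nilpotent matrices. Hence $\Lm$ is the Lie algebra of a connected, normal, $\sigma$-invariant $\QQ$-subgroup $\bM\neq\{1\}$. This group is generated by unipotent elements, and so has no nontrivial characters.

\begin{lemma}\label{L:subgroup}
There is $d_0$ such that each proper connected algebraic subgroup $\bH$ of $\bM$ (over $\CC$) is annihilated by a polynomial of degree $\le d_0$ which does not vanish identically on $\bM$.
\end{lemma}

\begin{proof}
If $\bH$ is not normal, use $m\mapsto\xi(\Ad(m)\by)$ for suitable $\by\in\operatorname{Lie}\bH$ and $\xi$ annihilating $\operatorname{Lie}\bH$. If $\bH$ is normal, then $\bM/\bH$ has no characters, so it maps onto a simple group or onto $\mathbb G_a$. In the first case $\bH$, but not $\bM$, acts trivially on a quotient of $\Lm_\CC$, and we use $\xi(\Ad(m)\by-\by)$. In the second case we use an element of the finite-dimensional space $\operatorname{Hom}(\bM,\mathbb G_a)$.
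\end{proof}

\subsection{The factor}\label{S:factor}
A $\QQ$-automorphism of a linear $\QQ$-group is conjugation by a rational matrix in some embedding exactly when it acts locally finitely on regular functions. For the nontrivial direction, embed the group using a finite-dimensional generating space of functions invariant under translations and under the automorphism. Local finiteness always holds for unipotent groups, as one sees in exponential coordinates, and it passes to quotients.

Let $\pi:\bG\to\bar\bG=\bG/\bM$ be the projection. The group $\bar\Gamma=\pi(\Gamma)$ is arithmetic \cite{Bo}. So the induced map is an arithmetic system of smaller dimension. It inherits each of (J1)--(J3), and $\bar P=\pi(P)$. We compute costs in the factor using $\pi\circ h_0$. Then
\begin{equation}\label{E:factor}
c_\eta(\pi^{-1}\bar S)\le c_\eta(\bar S).
\end{equation}

\section{Linear targets}\label{S:lin}

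In this section a \textsl{representation} is the space $V$ of real points of a $\QQ$-representation of $\bG$, with a Euclidean norm and a $\Gamma$-invariant lattice $\Lambda\subset V_\QQ$. The matrix coefficients of $h_n(x)$ on $V$ are polynomials in $h_0(x)$ of degree bounded independently of $n$. So Lemma \ref{L:good} applies to them uniformly in $n$. For a rational subspace $W$, let $w_W\in\bigwedge V$ be the product of a basis of $W\cap\Lambda$, with $w_{\{0\}}=1$.

Fix a compact set $\Omega\subset G$ and a compact neighborhood $P_0$ of the identity in $P$. For a linear map $\ell$ from $V$ to a Euclidean space, let $S(R,\eps)$ be the set of $z\in\Omega$ for which some $v\in\Lambda$ satisfies
\begin{equation}\label{E:S}
\|v\|\le R,\qquad\|\ell(zv)\|\le\eps,\qquad\max_{p\in P_0}\|\ell(pzv)\|\ge1/R.
\end{equation}
Let $\cT(R,\eps)$ be the set of $z\in\Omega$ for which some lattice vector $\xi$ of the coadjoint representation $\Lg^*$ satisfies
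$$\xi|_\Lm\ne0,\qquad\|\xi\|\le R,\qquad\|(z\xi)|_\Lu\|\le\eps.$$
Such a $\xi$ does not vanish on $\Li$. Lemma \ref{L:ideal} and Liouville's inequality give an integer $b_0\geq1$ with $\max_{p\in P_0}\|(pz\xi)|_\Lu\|\ge R^{-b_0}$ for large $R$. Writing $S_0$ for the sets attached to $V=\Lg^*$ and $\ell(\xi)=\xi|_\Lu$, we get
\begin{equation}\label{E:TS}
\cT(R,\eps)\subset S_0(R^{b_0},\eps).
\end{equation}

\begin{proposition}\label{P:lin}
For every pair $(V,\ell)$ there are $\tau,\eta>0$ such that for large $Q$,
$$c_\eta\Big(\bigcup_{R\ge Q}S(R,R^{-\tau})\Big)\ll Q^{-\eta}.$$
In particular, for suitable $\tau_*$ and $\eta$, the set $\cT^*(Q)=\bigcup_{R\ge Q}\cT(R,R^{-\tau_*})$ has cost $\ll Q^{-\eta}$.
\end{proposition}

We need three lemmas. The first is the flag argument of Kleinbock and Margulis \cite{KM}, carried out relative to a subspace.

\begin{lemma}\label{L:KM}
Let $|\cdot|$ be any Euclidean norm on $V$, extended to $\bigwedge V$. For every $n$ and cylinder $C$ there is a rational subspace $W$ with $\sup_C|h_nw_W|\le1$ such that for $0<\delta\le1$,
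$$\mu\{x\in C:|h_n(x)v|<\delta\text{ for some }v\in\Lambda\sm W\}\ll\delta^\alpha\mu(C).$$
Neither $\alpha$ nor the implied constant depends on $|\cdot|$.
\end{lemma}

\begin{proof}
Take $W$ of maximal dimension with $\sup_C|h_nw_W|\le1$. For $x\in C$ we build a chain $\Sigma$ of rational subspaces, starting from $\{W\}$. Call $W'\notin\Sigma$ \textsl{admissible} if $W'\supset W$ and $\Sigma\cup\{W'\}$ is a chain. Take the largest cylinder $C'$ with $x\in C'\subset C$ on which some admissible $W'$ has $\sup_{C'}|h_nw_{W'}|\le1$. Add such a $W'$ to $\Sigma$, by a rule depending only on $(\Sigma,C')$. Repeat as long as possible, which is at most $\dim V$ times.

The successive cylinders are nested, and at each step all points of $C'$ have made the same choices. By maximality of $W$ we have $C'\ne C$, so the supremum over the parent of $C'$ exceeds $1$. Lemma \ref{L:good}, in $|\cdot|$-orthonormal coordinates, now shows that outside a set of measure $\ll\delta^\alpha\mu(C)$ every added $W'$ satisfies $|h_n(x)w_{W'}|\ge\delta$. When the process stops, every admissible $W'$ has $|h_n(x)w_{W'}|\ge1$, by continuity.

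For such $x$ and for $v\in\Lambda\sm W$, let $W_1$ be the largest member of $\Sigma$ not containing $v$. Then $W_2=W_1+\RR v$ has been added or is admissible. Hence $\delta\le|h_n(x)w_{W_2}|\le|h_n(x)w_{W_1}|\,|h_n(x)v|\le|h_n(x)v|$.
\end{proof}

\begin{lemma}\label{L:bounded}
Let $w\in\Lambda$ be not fixed by $\bM$. Let $C$ be a cylinder of level $k$ with $T=\beta^k\|A^n\|\ge1$, and suppose $\sup_C\|h_nw\|\le R$.
\begin{itemize}
\item[(1)] Every $z=h_n(x)\gamma\in\Omega$ with $x\in B_C$ and $\gamma\in\Gamma$ lies in $\cT(O(R),O(RT^{-1/s}))$.
\item[(2)] There is $\theta=\theta(V)\in(0,1)$ such that $R>2^{\theta n}$ if $C=K$ and $n$ is large.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $h_0$ is a submersion, \eqref{E:markov} gives $\|h_n(x)w\|\ll R$ and $\|(A^n\by)h_n(x)w\|\ll R\beta^{-k}\|\by\|$ for $\by\in\Lg$. By \eqref{E:lift}, for unit $\bu\in\Lu$,
$$\|\bu\,h_n(x)w\|\ll R\min\{1/T+1/n,\ n^{s-1}/T\}\ll RT^{-1/s}.$$
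The lattice vector $w'=\gamma^{-1}w$ has norm $\ll R$ and is not fixed by $\bM$. Take for $\xi$ a coordinate of the map $\by\mapsto\by w'$ which is nonzero on $\Lm$, multiplied by a fixed common denominator. Then $(z\xi)(\bu)$ is a fixed multiple of a coordinate of $z^{-1}\bu\,h_n(x)w$, which proves (1).

(2) The map $f$ preserves the invariant probability measure on $X$. So the measure of $f^n(h_0(B)\Gamma)$ is at least that of $h_0(B)\Gamma$. Enlarge $\Omega$ so that its image in $X$ has nearly full measure. If $R\le2^{\theta n}$, we may take $R=2^{\theta n}$. By (1), the set $\cT(O(R),O(R\rho^{-n/s}))$ then has Haar measure $\gg1$.

On the other hand, this set involves $O(R^{\dim G})$ vectors $\xi$. Each map $z\mapsto(z\xi)|_\Lu$ has norm $\gg R^{-b_0}$ in a fixed finite-dimensional space of analytic maps. By the usual sublevel set estimate \cite[\S3]{KM}, the measure is $\ll R^{\dim G}(R^{b_0+1}\rho^{-n/s})^{\alpha'}$ for some fixed $\alpha'>0$. This tends to zero if $\theta$ is small.
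\end{proof}

Define $\bar\ell$ on $\bigwedge V$ by
$$\bar\ell(v_1\wedge\dots\wedge v_j)=\sum_i(-1)^i\ell(v_i)\otimes(v_1\wedge\dots\widehat{v_i}\dots\wedge v_j).$$
If a decomposable vector $w$ represents the subspace $W$, then $\|\bar\ell(w)\|\asymp\|\ell|_W\|\|w\|$. The $\bM$-fixed vectors in $\bigwedge V$ form a representation of $\bar\bG$. Let $\bar S(R,\eps)$ be the sets attached to it and to $\bar\ell$, $\pi(\Omega)$, $\pi(P_0)$. Put $b=2\dim V+3$.

\begin{lemma}\label{L:step}
There are $\tau_0,\alpha>0$ such that for all $\tau\ge\tau_0$ and $\tau'>0$ there is $\kappa$ with the following property. For all $n\ge n_0$ and $R\ge R_0$ there is an $(n,R^\kappa,R^{-\alpha})$-rare set such that, if $x\in K$ is outside it and $z=h_n(x)\gamma\in S(R,R^{-\tau})$, then $R\le2^n$ and
$$\pi(z)\in\bar S(R^b,R^{b-\tau})\qquad\text{or}\qquad z\in\cT(R^b,R^{-\tau'}).$$
\end{lemma}

\begin{proof}
Take $\theta$ from Lemma \ref{L:bounded} for $\bigwedge V$. We will have $\kappa\ge\tau+2$. Let $v$ be as in \eqref{E:S}.

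\smallskip
\emph{Case 1: $R^b>2^{\theta n}$.} We show that all of $\cE_n(S(R,R^{-\tau}))$ lies in a rare set. The matrices $a^{\pm n},q^{\pm n}$ have norm at most $R^{O(1)}$, where the exponents written $O(1)$ do not depend on $\tau$. So $K$ is an $(n,R^\kappa)$-cell for large $\kappa$, and there are $R^{O(1)}$ possibilities for $v'=\gamma v=h_n(x)^{-1}zv$.

The polynomial map $h\mapsto\ell((a^nhq^{-n})v')$ on $G$ has bounded degree. By \eqref{E:S} it has norm $\ge1/R$ at a point $a^{-n}ph_n(x)q^n$ of size $R^{O(1)}$. Since $h_0(B)$ is Zariski dense, \eqref{E:markov} gives $\sup_K\|\ell(h_nv')\|\ge R^{-O(1)}$. By \eqref{E:local}, $\|\ell(h_nv')\|\le2R^{-\tau}$ on the $(n,R^{-\kappa})$-cell of $x$. By \eqref{E:good}, the union of these cells over all $v'$ has measure at most $1/R$ once $\tau_0$ is large.

\smallskip
\emph{Case 2: $R^b\le2^{\theta n}$.} Use the norm
$$|v'|^2=R^{-4}\|v'\|^2+R^{2\tau-2}\|\ell(v')\|^2.$$
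For each $(n,R^\kappa)$-cell $C$ take $W=W_C$ from Lemma \ref{L:KM}. Discard every $(n,R^{-\kappa})$-cell in $C$ containing a point at which $|h_nv'|\le R^{-1/2}$ for some $v'\in\Lambda\sm W$. The distortion between the two norms is $O(R^{\tau+1})$, so by \eqref{E:local} we have $|h_nv'|<2R^{-1/2}$ on the whole small cell. By Lemma \ref{L:KM}, the discarded set is rare as required.

Suppose $x\in C$ is not discarded. Since $|h_n(x)\gamma v|=|zv|\ll1/R$, we have $\gamma v\in W$. Put $j=\dim W$ and $w=\gamma^{-1}w_W$. On the subspace $h_n(x)W$, the singular values of $|\cdot|$ relative to $\|\cdot\|$ are at least $R^{-2}$, and the largest is at least $R^{\tau-1}\|\ell|_{h_n(x)W}\|$. Hence $\sup_C|h_nw_W|\le1$ gives
$$\sup_C\|h_nw_W\|\le R^{2j},\qquad\|w\|\ll R^{2j},\qquad\|\bar\ell(zw)\|\ll R^{2j-1-\tau}.$$
Also, for a suitable $p\in P_0$,
$$\|\bar\ell(pzw)\|\gg\|pzw\|\,\|\ell(pzv)\|/\|pzv\|\gg R^{-2}.$$
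If $w$ is fixed by $\bM$, this is the first alternative. Otherwise $C\ne K$ by Lemma \ref{L:bounded}(2). Then Lemma \ref{L:bounded}(1) applies with $T\ge\beta R^\kappa$, and gives the second alternative when $\kappa\ge s(b+\tau')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lin}]
We prove the first assertion by induction on $\dim G$. If $P$ is trivial, the sets are empty for $\tau>1$. Otherwise let $\bar\tau$ be an exponent that works for $\bar S$. Doubling $\tau$ at the end, we may restrict $R$ to powers of $2$. Take $\tau\ge\max\{\tau_0,b(\bar\tau+1)\}$. The first alternative of Lemma \ref{L:step} then puts $z$ in
$$S'=\pi^{-1}\Big(\bigcup_{R\ge Q}\bar S(R,R^{-\bar\tau})\Big),$$
which has cost $\ll Q^{-\eta}$ by induction and \eqref{E:factor}.

Consider first $S=S_0$, and take $\tau'=bb_0\tau$. By \eqref{E:TS}, the second alternative gives $z\in S_0(R',R'^{-\tau})$ with $R'=R^{bb_0}$. If $x$ avoids the rare sets for all $R\ge Q$, we may apply the lemma again with $R'$. Each application forces the current parameter to be at most $2^n$, so the first alternative eventually occurs. By \eqref{E:rule} the cost is $\ll Q^{-\eta}+\sum_{R\ge Q}R^{2\kappa\eta-\alpha}$, which is $\ll Q^{-\eta}$ after decreasing $\eta$.

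By \eqref{E:TS}, this proves the assertion about $\cT^*$. For a general pair $(V,\ell)$, apply the lemma once with $\tau'=b\tau_*$, and use \eqref{E:rule} with $S'\cup\cT^*(Q)$.
\end{proof}

\section{Escape from subvarieties}\label{S:esc}

Assume now that $\Omega$ is so small that $\pi(\Omega^{-1}\Omega)\cap\bar\Gamma=\{1\}$. Fix $T\ge1$ and let $n$ be large in terms of $T$. Let $(x,\gamma)$ and $(x',\gamma')$ be visits to $\Omega$ at time $n$ in one $(n,T)$-cell, landing at $z$ and $z'$. By \eqref{E:along},
\begin{equation}\label{E:return}
\gamma^{-1}\gamma'=z^{-1}\exp(\bu)z'+o(1),\qquad\bu\in\Lu,\ \|\bu\|\ll T.
\end{equation}
Thus $\gamma^{-1}\gamma'$ is an integer matrix of norm $\ll T^N$. Applying $\pi$ shows that it lies in $\bM$.

For a set $\cV$ of visits at time $n$, let $|\cV|$ be the measure of the union of the $(n,1)$-cells containing them. A closed subset of $\bM$ has \textsl{complexity $\le d$} if it is cut out in $\bM$ by complex polynomials of degree $\le d$. We use the standard fact that the number and complexity of its irreducible components are then bounded in terms of $d$.

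\begin{proposition}\label{P:escape}
There is $c>0$ such that the following holds for every $d$, for $T$ large in terms of $d$, and for $n$ large in terms of $d$ and $T$. Let $\cV$ be a set of visits to $\Omega\sm\cT^*(T^c)$ at time $n$ in an $(n,T)$-cell $C$. Suppose that all the elements $\gamma$ occurring in $\cV$ lie in $\gamma_0\bY$, where $\gamma_0\in\Gamma$ and $\bY\subsetneq\bM$ has complexity $\le d$. Then $|\cV|\ll_dT^{-c}\mu(C)$.
\end{proposition}

\begin{proof}
\emph{Step 1: an exponent depending on $d$.}
Let $G$ act by left multiplication on $V=\bigoplus_{j\le d}\mathrm M_N(\RR)^{\otimes j}$. Put $v_0=\sum_j1^{\otimes j}$ and $r=\dim V$. Polynomials of degree $\le d$ in $h$ are linear functions of $hv_0$.

A nonzero subspace $W$ spanned by vectors $\gamma v_0$ with $\gamma\in\gamma_0\bY$ is not $\bM$-invariant. Otherwise $\gamma_0^{-1}W_\CC$ would contain $\bM v_0$, and the equations of $\bY$ would vanish on $\bM$. So $w_W$ is not fixed by $\bM$.

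Put $b=Ndr$, $\kappa=s(b+2)(\tau_*+1)$, and $L_i=T^{\kappa^{i-r}}$ for $0\le i\le r$. For $(x,\gamma)\in\cV$, let $W_i(x)$ be the span of the vectors $\gamma'v_0$ over all $(x',\gamma')\in\cV$ with $x'$ in the $(n,L_i)$-cell of $x$. These $r+1$ nonzero spaces increase with $i$, so $W_i(x)=W_{i+1}(x)$ for some $i<r$.

Fix $i$ and an $(n,L_{i+1})$-cell $C'$, and consider the visits in $C'$ for which this equality holds. The vector $w=w_{W_{i+1}(x)}$ is the same for all of them. By \eqref{E:along}, the generators of $W_i(x)$ satisfy $\|h_n(x)\gamma'v_0\|\ll L_i^{Nd}$. So $\|h_nw\|\ll L_i^b$ on the $(n,1)$-cell of $x$.

If $\sup_{C'}\|h_nw\|\le L_i^{b+1}$, then Lemma \ref{L:bounded}(1) puts $h_n(x)\gamma$ in $\cT(R,R^{-\tau_*})$ with $R=L_i^{b+2}\ge L_0$. This is excluded when $c\le\kappa^{-r}$. Otherwise \eqref{E:good} shows that these visits contribute $\ll L_i^{-\alpha}\mu(C')$. Summing over $C'$ and $i$ proves the assertion with $c=c(d)=\alpha\kappa^{-r}$.

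\smallskip
\emph{Step 2: removing the dependence on $d$.}
We prove the assertion for $\dim\bY\le j$, with an exponent $c_j$ independent of $d$, by induction on $j$. For empty $\bY$ take $c_{-1}=1$. We may assume that $\bY$ is irreducible of dimension $j$. Its stabilizer
$$\bH=\{\lambda\in\bM:\bY\lambda=\bY\}=\bigcap_{y\in\bY}y^{-1}\bY$$
is a proper subgroup of $\bM$ with $O_d(1)$ components. Put $L=T^\theta$, where $\theta=c_{j-1}/(2N^3)$.

Consider first the visits $(x,\gamma)\in\cV$ for which some $(x',\gamma')\in\cV$ in the same $(n,L)$-cell has $\lambda=\gamma^{-1}\gamma'\notin\bH$. Then $\gamma\in\gamma_0(\bY\cap\bY\lambda^{-1})$. This intersection has dimension $<j$ and complexity $O_d(1)$. By \eqref{E:return} there are $O(L^{N^3})$ possible $\lambda$. By induction these visits contribute
$$\ll_dL^{N^3}T^{-c_{j-1}}\mu(C)=T^{-c_{j-1}/2}\mu(C).$$

In each $(n,L)$-cell, the elements $\gamma$ of the remaining visits lie in one left coset of $\bH$, hence in $O_d(1)$ left cosets of $\bH^\circ$. By Lemma \ref{L:subgroup}, Step 1 applies to each of these cosets with the fixed degree $d_0$. So these visits contribute $\ll_dL^{-c(d_0)}\mu(C)$.

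Take $c_j=\min\{c_{j-1}/2,\ \theta c(d_0)\}$. Since $\cT^*(Q)$ decreases with $Q$, visits avoiding $\cT^*(T^{c_j})$ satisfy the hypotheses of both estimates.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We argue by induction on $\dim G$, and may assume $\rho>1$. By subadditivity we may take $\Omega$ to be a small closed box in coordinates
$$z=\exp(t)\exp(y)\exp(\zeta)z_*.$$
Here $t\in\Lu$, $y$ lies in a complement of $\Lu$ in $\Lm$, and $\zeta$ lies in a complement of $\Lm$ in $\Lg$. Thus $\zeta$ is a coordinate system on $\bar G$. We first treat functions with a derivative in $t$ or in $y$ that is not too small. Then we eliminate these variables.

\subsection{The variable $t$}
The first lemma is a measure-theoretic version of the mechanism behind Theorem \ref{T:AGK}.

\begin{lemma}\label{L:t}
For every bounded family there is $\eta>0$ such that the set $\{z\in\Omega:|\phi|\le\eps,\ \|\partial_t\phi\|\ge\eps^{1/4}\}$ has cost $c_\eta\ll\eps^\eta$.
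\end{lemma}

\begin{proof}
Let $n$ be large in terms of $\eps$, and let $C$ be an $(n,\eps^{1/2})$-cell. Only $O(1)$ elements $\gamma$ occur in visits in $C$. Fix one which occurs in a visit to our set. By \eqref{E:local}, $\phi(h_n(\cdot)\gamma)$ is within $O(\eps)$ on $C$ of its affine approximation $\psi$ at that visit.

Since $\Lu$ is abelian, $\partial_t\phi=d\phi|_\Lu$. So \eqref{E:lift} gives $\|d\psi\|\gg\eps^{1/4}\|A^n\|$, and $\sup_C|\psi|\gg\eps^{3/4}$. On each $(n,\eps)$-cell containing a visit to our set with this $\gamma$ we have $|\psi|\ll\eps$. By \eqref{E:good}, all these cells together form an $(n,1/\eps,O(\eps^{\alpha/4}))$-rare set. Apply \eqref{E:rule}.
\end{proof}

\subsection{The variable $y$: the determinant method}

\begin{lemma}\label{L:y}
For every bounded family of functions independent of $t$ there are $\kappa,\eta\in(0,1)$ such that $S=\{z\in\Omega:|\phi|\le\eps,\ \|\partial_y\phi\|\ge\eps^\kappa\}$ has cost $c_\eta\ll\eps^\eta$.
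\end{lemma}

\begin{proof}
Put $u=\dim\Lu$ and $m=\dim\Lm$. We may assume $m>u$. With $c$ from Proposition \ref{P:escape}, fix an integer $b\ge(2m+1)/c$. For an integer $d$ put $J=(2Nb+1)d$. Let $Q_1,\dots,Q_I$ be monomials in the matrix entries forming a basis of the restrictions to $\bM$ of polynomials of degree $\le d$. Some $m$ of the entries are algebraically independent on $\bM$, so $I\ge\binom{d+m}m$. We can therefore fix $d$ so large that
\begin{equation}\label{E:count}
(Nd+1)^uJ^{m-u-1}\le I/2.
\end{equation}
Put $\kappa=1/(J+1)$, $\delta=\eps^\kappa$ and $T=\delta^{-b}$.

Let $n$ be large in terms of $\delta$, and let $C$ be an $(n,T)$-cell. Divide the visits to $S$ in $C$ into $O(\delta^{-2m})$ classes, according to the cube of side $\delta^2$ containing the $y$-coordinate. Fix a class and a visit $(x_0,\gamma_0)$ in it, landing at $z_0=(t_0,y_0,\zeta_0)$.

\smallskip
\emph{Claim.} The matrices $\lambda=\gamma_0^{-1}\gamma$, for $(x,\gamma)$ in this class, lie in a proper closed subset of $\bM$ of complexity $\le d$.

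\smallskip
Let the visit $(x,\gamma)$ land at $(t,y,\zeta)$. By \eqref{E:return}, $\lambda\in\bM$ and $\zeta=\zeta_0+o(1)$. So $|\phi(y,\zeta_0)|\le2\delta^{J+1}$. The function
$$y'\mapsto\frac{\phi(y_0+\delta y',\zeta_0)}{\delta\,\|\partial_y\phi(y_0,\zeta_0)\|}$$
has unit gradient at $0$, and its derivatives of each order are bounded on the unit ball independently of $\delta$. It is $O(\delta^{J-1})$ at $0$ and at $y'=(y-y_0)/\delta=O(\delta)$. By the implicit function theorem its zero set near $0$ is a graph with bounded derivatives, and this $y'$ is within $O(\delta^{J-1})$ of the graph.

Since $\Lu$ is abelian, \eqref{E:return} now becomes
$$\lambda=z_0^{-1}\exp(\bu)\big(\Theta(\omega)+O(\delta^J)\big),\qquad\bu\in\Lu,\ \|\bu\|\ll T,\quad\omega\in\RR^{m-u-1},\ \|\omega\|\ll\delta.$$
The matrix-valued function $\Theta$ depends only on the class and has uniformly bounded derivatives.

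Each $Q_i(z_0^{-1}\exp(\bu)\Theta(\omega))$ is a polynomial of degree $\le Nd$ in $\bu$. Expand its coefficients in $\omega$ through degree $J-1$. The number of resulting monomials in $(\bu,\omega)$ is at most the left side of \eqref{E:count}. So the vectors $(Q_i(\lambda))_{i}\in\ZZ^I$ have norm $\ll T^{Nd}$ and lie within $O(T^{Nd}\delta^J)$ of one subspace of dimension $\le I/2$. The determinant of any $I$ of them is therefore
$$\ll T^{NdI}\delta^{JI/2}=\delta^{dI/2}.$$
It is an integer, so it vanishes for small $\delta$. Hence a nontrivial combination of the $Q_i$ vanishes at every $\lambda$. This proves the claim.

\smallskip
By Proposition \ref{P:escape}, the $(n,1)$-cells in $C$ containing visits to $S\sm\cT^*(T^c)$ have relative measure $\ll\delta^{-2m}T^{-c}\le\delta$. By \eqref{E:rule} and Proposition \ref{P:lin},
$$c_\eta(S)\ll T^{-c\eta}+\delta T^{2\eta}$$
for small $\eta$. This is bounded by a positive power of $\eps$, and decreasing $\eta$ completes the proof.
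\end{proof}

\subsection{Eliminating the variables}
For families depending only on $\zeta$, the theorem follows from the induction hypothesis and \eqref{E:factor}. We extend it first to families depending on $(y,\zeta)$, and then to all families. Both extensions use the same Taylor argument, familiar from the proof of Sard's theorem. Let $v$ denote the new variable: $y$ in the first extension and $t$ in the second.

Given $\Phi$, the functions $2\phi|_{v=v_*}$, for $\phi\in\Phi$ and $v_*$ in the box, form a bounded family independent of $v$. So the theorem holds for them, with some exponent $\eta_1$. Fix $k\ge2\dim G/\eta_1$. Apply Lemma \ref{L:y}, respectively Lemma \ref{L:t}, to the family of derivatives $\partial_v^\nu\phi$ with $|\nu|<k$. Let $\kappa,\eta_2$ be the resulting exponents, and put $\eps_j=\eps^{\kappa^j}$.

Let $z\in\Omega$ satisfy $|\phi(z)|\le\eps$ and $\|d\phi(z)|_\Lp\|\ge1$. Suppose first that $|\partial_v^\nu\phi(z)|>\eps_{|\nu|}$ for some $\nu$ with $|\nu|\le k$. Take $|\nu|=j+1$ minimal. Then a derivative $\psi$ of order $j$ satisfies $|\psi(z)|\le\eps_j$ and $\|\partial_v\psi(z)\|\ge\eps_j^\kappa$. The set of all such $z$ has cost $\ll\eps_k^{\eta_2}$.

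Otherwise all $v$-derivatives of order $\le k$ are at most $\eps_k$ at $z$. Let $v_*$ be the point nearest to $v(z)$ in a grid of mesh $\eps_k^{1/k}$, and put $\phi_*=\phi|_{v=v_*}$. Taylor's formula gives $|\phi_*(z)|\ll\eps_k$. Also $d\phi_*(z)=d\phi(z)+O(\eps_k^{1/k})$, so $\|2\,d\phi_*(z)|_\Lp\|\ge1$ for small $\eps$. Summing over the grid, these points have cost
$$\ll\eps_k^{\eta_1-\dim G/k}\le\eps_k^{\eta_1/2}.$$
Since $\eps_k$ is a fixed power of $\eps$, Theorem \ref{T:main} follows. \qed

\section{Examples}\label{S:ex}

\subsection{Proof of Theorem \ref{B1}}
Put $r=k+1$. For each integer $b\ge3$ put $p=(r+1)b+1$ and $L=rp+b$, and split binary expansions into blocks of length $L$. Call the last $b$ digits of a block \textsl{free}. Let $Y_b\subset[0,1]$ consist of the numbers whose other digits all vanish. Let $C_b$ consist of the numbers in which every block has the form
$$\underbrace{0\cdots0}_{b-1}\,1\,0\,\underbrace{*\cdots*}_{rb\text{ code digits}}\,0\cdots0\,\underbrace{*\cdots*}_{b\text{ free digits}}.$$
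Define $\varphi:C_b\to Y_b$ by using the code digits of $x$, in order, as the free digits of $\varphi(x)$. Put $\varphi(0)=0$.

If $x,x'\in C_b$ first differ in a code digit of block $j+1$, then $|x-x'|\ge2^{-jL-p-1}$ and $|\varphi(x)-\varphi(x')|\le2^{-r(jL+p)}$. If they first differ in a free digit of block $j$, the corresponding bounds are $2^{-jL-1}$ and $2^{-rjL}$. Also $C_b\subset[2^{-b},\frac32\,2^{-b}]$, and $0\le\varphi\le2^{-rb}$ on $C_b$. Hence
$$|\varphi(x)-\varphi(x')|\le(4|x-x'|)^{k+1}\quad\text{on the compact set }\{0\}\cup\textstyle\bigcup_bC_b\subset[0,\frac14].$$
By Whitney's extension theorem \cite{Wh}, with all derivatives prescribed to be zero, $\varphi$ extends to a $C^k$ function on the circle. Let $Z$ be its graph.

Recall that in Schmidt's $(\alpha,\beta)$-game Bob and Alice alternately choose nested closed balls, Alice shrinking the radius by $\alpha$ and Bob by $\beta$. A set is winning if, for some $\alpha$ and all $\beta$, Alice can force the limit point into it. Given $\alpha$, choose $b\geq3$ with $2^b\alpha\ge4$, and put $\beta=2^{-L}/\alpha$.

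Bob's $j$th ball will be inscribed in a dyadic square of side $2^{b-jL}$. Alice's reply contains a dyadic square of side $2^{-jL}$, which fixes the free digits of block $j$ in both coordinates. Bob then chooses the next $L-b$ digits of both coordinates as he likes. So he can ensure that the outcome $(x,y)$ lies in $C_b\times Y_b$, with the code digits under his control.

For each $i=r4^m$, $m\geq1$, he copies the free digits of blocks $i+1,\dots,2i$ of $y$ into the code digits of blocks $2i+1,\dots,2i+4^m$ of $x$. These digits are known when needed, and the ranges for different $m$ are disjoint. The map $f^{iL}$ shifts $x$ by $2i$ blocks and $y$ by $i$ blocks. Thus $f^{iL}(x,y)$ is within $2^{-iL}$ of the compact set $Z$, and $(x,y)\notin E(f,Z)$. \qed

\subsection{Proof of Theorem \ref{B2}}
The matrices $u=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $v=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a subgroup $\Gamma_1$ of finite index in $\SL_2(\ZZ)$. Define a homomorphism $\chi:\Gamma_1\to\RR$ by $\chi(u)=\sqrt2$ and $\chi(v)=-\sqrt2$. Then
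$$\Gamma=\{(\gamma,\chi(\gamma)+i,j):\gamma\in\Gamma_1,\ i,j\in\ZZ\}$$
is a lattice in $G$. Let $f((h,\theta,y)\Gamma)=(ah,\theta,2y)\Gamma$, where $a=\operatorname{diag}(2,1/2)$.

The subgroup $H=\{(h,t,t)\}$ does not contain $G_f$. So each relatively compact open subset of $H/(H\cap\Gamma)$ embeds in $X$ as an analytic $G_f$-transversal hypersurface. We construct a diffuse set all of whose orbits accumulate on one such hypersurface.

Map $(\xi,\omega)\in\RR\times\RR^4$ to $X$ by the local diffeomorphism
$$\Psi(\xi,\omega)=(h,\omega_3,\omega_4)\Gamma,\qquad h=\begin{pmatrix}e^{\omega_1}&0\\\omega_2&e^{-\omega_1}\end{pmatrix}\begin{pmatrix}1&-\xi\\0&1\end{pmatrix}.$$
We take the coordinates of $\omega$ in the middle-thirds Cantor set. Given $j_m\in\{1,2\}$ and $\eps_m\in\{0,1\}$ for $m\ge1$, put $i_m=j_m+\eps_m$ and
$$\gamma_m=u^{i_1}v^{j_1}\cdots u^{i_m}v^{j_m},\qquad\xi=[2i_1;2j_1,2i_2,2j_2,\dots].$$
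Then $\chi(\gamma_m)=\sqrt2(\eps_1+\dots+\eps_m)$, and the columns of $\gamma_m$ are consecutive convergents of $\xi$. Let $Q_m$ be the larger denominator, so that $2\le Q_{m+1}/Q_m\ll1$. The matrices $a^nh\gamma_m$ are uniformly bounded when $Q_m\asymp2^n$.

We let $\omega$ and $(j_m)$ be arbitrary and prescribe $(\eps_m)$ recursively. Fix a rapidly increasing sequence $(n_k)$. Let $m_k$ be the first $m$ with $Q_m^2\ge3^{n_k}$, and $m_k'$ the first with $Q_m\ge2^{n_k}$. We may assume that $m_k+k<m_k'<m_{k+1}$ for all choices of digits. Let $\omega^{(k)}$ be $\omega$ truncated to $n_k$ ternary digits. Let $J_k$ be the least $J\in\{0,\dots,k\}$ minimizing
$$\dist\big(\omega_3^{(k)}+\chi(\gamma_{m_k})+J\sqrt2-2^{n_k}\omega_4^{(k)},\ \ZZ\big).$$
Set $\eps_m=1$ if $m_k<m\le m_k+J_k$ for some $k$, and $\eps_m=0$ otherwise.

The minimum tends to zero as $k\to\infty$, and truncation causes an error $O((2/3)^{n_k})$. Since
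$$f^{n_k}\Psi(\xi,\omega)=\big(a^{n_k}h\gamma_{m_k'},\ \omega_3+\chi(\gamma_{m_k'}),\ 2^{n_k}\omega_4\big)\Gamma,$$
the orbit accumulates on the image of a fixed compact subset of $H$. Choose $Z$ to contain that image.

It remains to check that the compact set $K_0$ of resulting pairs $(\xi,\omega)$ is hyperplane diffuse. The digits $\eps_1,\dots,\eps_{m+1}$ depend only on $j_1,\dots,j_m$ and on the first $\lfloor\log_3Q_m^2\rfloor$ ternary digits of $\omega$. Changing $j_{m+1}$ moves $\xi$ by $\asymp Q_m^{-2}$ and fixes $\omega$. Changing the next ternary digit of one coordinate of $\omega$ moves that coordinate by $\asymp Q_m^{-2}$ and moves $\xi$ by $O(Q_m^{-2})$. So every point of $K_0$ is, for each $m$, a vertex of a simplex with vertices in $K_0$, diameter $\ll Q_m^{-2}$ and volume $\gg Q_m^{-10}$.

Hence $K_0$ is diffuse. So are the small pieces obtained by fixing finitely many initial digits, and these lie in charts. Their images miss $E(f,Z)$, which therefore is not HAW. \qed

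\begin{thebibliography}{BFKRW}

\bibitem[AGK]{AGK} J. An, L. Guan and D. Kleinbock, \textit{Nondense orbits on homogeneous spaces and applications to geometry and number theory}, arXiv:2001.05174.

\bibitem[BV]{BV} D. Badziahin and S. Velani, \textit{Multiplicatively badly approximable numbers and generalised Cantor sets}, Adv. Math. \textbf{228} (2011).

\bibitem[BNY]{BNY} V. Beresnevich, E. Nesharim and L. Yang, \textit{$\mathbf{Bad}(\mathbf w)$ is hyperplane absolute winning}, Geom. Funct. Anal. \textbf{31} (2021); arXiv:2005.11947.

\bibitem[BP]{BP} E. Bombieri and J. Pila, \textit{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989).

\bibitem[Bo]{Bo} A. Borel, \textit{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. \textbf{224} (1966).

\bibitem[BFKRW]{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss, \textit{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012).

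\bibitem[EMO]{EMO} A. Eskin, S. Mozes and H. Oh, \textit{On uniform exponential growth for linear groups}, Invent. Math. \textbf{160} (2005).

\bibitem[Kl]{Kl} D. Kleinbock, \textit{Nondense orbits of flows on homogeneous spaces}, Ergodic Theory Dynam. Systems \textbf{18} (1998).

\bibitem[KLW]{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \textit{On fractal measures and Diophantine approximation}, Selecta Math. \textbf{10} (2004).

\bibitem[KM]{KM} D. Kleinbock and G. Margulis, \textit{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. \textbf{148} (1998).

\bibitem[KW]{KW} D. Kleinbock and B. Weiss, \textit{Values of binary quadratic forms at integer points and Schmidt games}, Contemp. Math. \textbf{631} (2015).

\bibitem[LP]{LP} M. Larsen and R. Pink, \textit{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem[LMMS]{LMMS} E. Lindenstrauss, G. Margulis, A. Mohammadi and N. Shah, \textit{Quantitative behavior of unipotent flows and an effective avoidance principle}, arXiv:1904.00290.

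\bibitem[PS]{PS} Y. Peres and W. Schlag, \textit{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. \textbf{42} (2010).

\bibitem[Wh]{Wh} H. Whitney, \textit{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934).

\bibitem[Wu1]{Wu1} C. Wu, \textit{$\mathbf{Bad}(\mathbf r;\mathbf s)$ is hyperplane absolute winning}, arXiv:2609.22016.

\bibitem[Wu2]{Wu2} C. Wu, \textit{Bounded orbits on homogeneous spaces and bounded geodesics on locally symmetric spaces}, arXiv:2610.24979.

\end{thebibliography}

\end{document}
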